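\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{\huge A Note on Osserman's Three Point Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\def\s{\mathbb{S}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Flux}{Flux}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\maketitle

\begin{abstract}
For almost every triple of points of $\s^2$, no complete non flat minimal surface with finite total curvature and planar ends has a Gauss map which is a proper map into the complement of the triple. If the ends are flat enough, no triple is exceptional. This is a partial answer to Osserman's three point problem, valid in every genus.
\end{abstract}

\section{Introduction and Preliminaries}

Fujimoto \cite{fujimoto} proved that the Gauss map of a complete non flat minimal surface in $\r^3$ misses at most four points. Scherk's surfaces attain this bound, and L\'opez and Mart\'{\i}n \cite{lm} showed that the corresponding bound for nonorientable surfaces is attained as well.

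Less is known when the total curvature is finite. Osserman \cite{oss1} proved in 1964 that at most three points are then omitted, and at most two in genus zero. The catenoid and the examples of Miyaoka and Sato \cite{ms} omit two. The following question is Osserman's, and it is the second of those listed in \cite{lm}:
\begin{quote}\sl
Can the Gauss map of a complete non flat orientable minimal surface with finite total curvature omit three points?
\end{quote}
The answer is negative when the total curvature is small (Weitsman and Xavier \cite{wx}, Fang \cite{fang}), and in genus one when some end is not embedded (see \cite{kkm}). A general negative answer was announced in \cite{jm}, but recent work \cite{kw,mat} still regards the problem as open.

We put no restriction on the genus or on the size of the total curvature, and restrict the ends instead. An end $p$ has a limit normal $N(p)$ and a multiplicity $\mu(p)\geq 1$, and the Gauss map has a local degree $k(p)$ there. The end is {\em planar} if $k(p)>\mu(p)$, which means that it is asymptotic to a plane. We call it {\em very flat} if $k(p)>2\mu(p)$. The middle end of Costa's surface is an example.

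These conditions are natural in Osserman's problem. Suppose that a surface of genus $\gamma$ with $n$ ends has a Gauss map of degree $d$ which omits $a_1,a_2,a_3$. The degree of the canonical divisor is $2\gamma-2=2d-n-\sum\mu(p)$, and the Riemann--Hurwitz formula gives $2\gamma-2\geq d-n$. Hence
$$\sum_{N(p)\in\{a_1,a_2,a_3\}}k(p)=3d\geq 3\sum_p\mu(p).$$
So the ends of a counterexample are very flat on average. We also ask that the Gauss map be proper as a map into the complement of the omitted set. This says that every limit normal is an omitted value, as happens for the catenoid and for the three ended examples of \cite{ms}.

We prove:
\begin{quote}
{\bf Theorem} {\em Consider a complete non flat orientable minimal surface in $\r^3$ with finite total curvature and planar ends. Suppose that its Gauss map is a proper map into $\s^2-\{a_1,a_2,a_3\}$. Then:
\begin{enumerate}
\item The points $a_1,a_2,a_3$ do not lie on a great circle.
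\item Some end is not very flat.
\item The triple $(a_1,a_2,a_3)$ belongs to a set of measure zero which does not depend on the surface.
\end{enumerate}}
\end{quote}

This falls short of a solution of Osserman's problem. It leaves open the exceptional triples, the surfaces with a non planar end, and those with a limit normal off the circle through the omitted points.

Our method rests on the fact that three points always lie on a circle $\langle N,e\rangle=c$. The form $(\langle N,e\rangle-c)^2dA$ is nonnegative, it is integrable at planar ends with normals on this circle, and it is exact when the period problem is solved. We compute its integral in terms of the flux. We then show that the same quantity prevents the circle from moving.

The closest earlier result that we know is due to Montiel and Ros \cite{mr}: a holomorphic map to $\s^2$ whose branch values all lie on a great circle has nullity three. The case $c=0$ below is a variant of it. Here the circle is arbitrary and only the limit normals have to lie on it. The positivity argument is modelled on that of Bers \cite{bers} for Eichler integrals. Lemma \ref{lem:variation} is a form of the Lagrangian property of spaces of minimal surfaces found by P\'erez and Ros \cite{pr}.

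We now fix the notation; see \cite{oss} for the basic facts. Let $\overline M$ be a compact connected Riemann surface, $g$ a non constant meromorphic function and $\eta\not\equiv0$ a meromorphic $1$-form. Put
$$\Phi=\Big(\tfrac12(1-g^2),\ \tfrac i2(1+g^2),\ g\Big)\eta .$$
Let $E$ be a finite set containing the poles of $\Phi$, and suppose that $\Phi$ has no real periods on $M=\overline M-E$. Then
$$X=(x_1,x_2,x_3)=\Real\int\Phi$$
is a conformal harmonic map of $M$. Its Gauss map
$$N=\frac{(2\Real g,\ 2\Imag g,\ |g|^2-1)}{1+|g|^2}$$
is defined on all of $\overline M$, and $\Flux(\alpha)=\Imag\int_\alpha\Phi$ for each cycle $\alpha$. By the theorems of Huber and Osserman, every complete non flat orientable minimal surface with finite total curvature arises in this way.

For $p\in E$, let $k(p)$ be the local degree of $g$ and let $\mu(p)+1$ be the order of the pole of $\Phi$. We put $\mu(p)=-1$ if there is no pole. We say that $X$ is {\em admissible} if $k(p)>\mu(p)$ for all $p\in E$. We allow $\Phi$ to have zeroes, so that $X$ may have branch points.

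We extend $\langle\cdot,\cdot\rangle$ and $\times$ complex bilinearly to $\c^3$, and use the convention $*d\Real f=d\Imag f$ for holomorphic $f$. Let $f=\sum f_nz^n$ and $h=\sum h_nz^n$ be meromorphic near $z=0$. Integration term by term gives
\begin{equation}\label{eq:laurent}
\int_{|z|=r}(\Real f)\,*d(\Real h)=\pi\Real\Res(f\,dh)+\pi\sum_{n\neq0}n\Real(f_n\overline{h_n})\,r^{2n}.
\end{equation}
Replacing $h$ by $ih$, we get the corresponding formula for $(\Real f)\,d(\Real h)$.

We shall also need the following consequence of the stratification theorem \cite{loj}.

\begin{theorem}\label{th:strata}
A real analytic subset of a second countable real analytic manifold is a countable union of connected analytic submanifolds.
\end{theorem}

\section{Main Theorem}

The proof is based on three lemmas. The first one describes a single end.

\begin{lemma}\label{lem:end}
Let $X$ be admissible and $p\in E$. Then $\Phi$ has no residue at $p$, so that near $p$ we have $X=\Real F$, with $F$ meromorphic and $dF=\Phi$. The vector
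$$R_p=\pi i\,\Res_p(F\times dF)\in\c^3$$
does not change when a constant is added to $F$, and satisfies:
\begin{enumerate}
\item $R_p\times N(p)=-iR_p$.
\item $R_p=0$ if $k(p)>2\mu(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation we may assume that $g(p)=0$, that is, $N(p)=-e_3$. Write $k=k(p)$, $\mu=\mu(p)$ and $v=\frac12(1,i,0)$. Then
$$\Phi=\eta\,v+g\eta\,e_3-g^2\eta\,\overline v .$$
In a coordinate $z$ centered at $p$, the form $\eta$ has order at least $-\mu-1$ and $g$ has order $k\geq\mu+1$. Thus $g\eta$ and $g^2\eta$ are holomorphic at $p$, and $\Res_p\Phi=(\Res_p\eta)\,v$. This vector is real, because $\Phi$ has no real periods, so it vanishes. It follows that $F$ exists and that $R_p$ does not depend on the constant of integration.

Let $P,H,Q$ be the primitives of $\eta,\ g\eta,\ g^2\eta$ without constant term. For some $b\in\c^3$,
\begin{equation}\label{eq:F}
F=Pv+He_3-Q\overline v+b,\qquad P=O(z^{-\mu}),\quad H=O(z^{k-\mu}),\quad Q=O(z^{2k-\mu}).
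\end{equation}
The functions $H$, $Q$ and the forms $P\,dQ$, $Q\,dP$ are holomorphic at $p$. Since $v\times e_3=iv$, we get
$$R_p=\pi i\,\Res_p(P\,dH-H\,dP)\,iv=2\pi\Res_p(H\eta)\,v .$$
Now {\em 1} follows from $v\times(-e_3)=-iv$. The form $H\eta$ has order at least $k-2\mu-1$, which gives {\em 2}.
\end{proof}

Put $\mathcal R=\sum_{p\in E}R_p$, and let $A_1,B_1,\dots,A_\gamma,B_\gamma$ be a canonical system of loops on $\overline M$ which avoids $E$. As $\Phi$ has no residues and its periods are imaginary, Riemann's bilinear relations give
\begin{equation}\label{eq:flux}
\mathcal R=\sum_{j=1}^\gamma\Big(\int_{A_j}\Phi\Big)\times\Big(\int_{B_j}\Phi\Big)=-\sum_{j=1}^\gamma\Flux(A_j)\times\Flux(B_j).
\end{equation}
In particular $\mathcal R$ is real.

From now on, $M_r$ denotes $\overline M$ with a disc $\{|z|<r\}$ removed about each point of $E$.

\begin{lemma}\label{lem:integral}
Let $X$ be admissible, $e$ a unit vector and $c\in\r$. Suppose that $\langle N(p),e\rangle=c$ for all $p\in E$. Then
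\begin{equation}\label{eq:main}
0<\int_M\big(\langle N,e\rangle-c\big)^2\,dA=c\,\langle\math R,e\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We may take $e=e_3$. Near $p\in E$ we have $N_3-c=O(|z|^{k})$, while the density of $dA$ is $O(|z|^{-2\mu-2})$. So the integral is finite. It is positive because $g$ is an open map and $\eta\not\equiv0$.

The functions $x_j$ are single valued and harmonic on $M$. Hence
$$d(x_j*dx_j)=(1-N_j^2)\,dA,\qquad dx_1\wedge dx_2=N_3\,dA .$$
Consider the smooth $1$-form
$$\omega=\frac{1+c^2}{2}\,(x_1*dx_1+x_2*dx_2)-\frac{1-c^2}{2}\,x_3*dx_3-c\,(x_1\,dx_2-x_2\,dx_1).$$
It satisfies
$$d\omega=\Big[\frac{1+c^2}{2}(1+N_3^2)-\frac{1-c^2}{2}(1-N_3^2)-2cN_3\Big]dA=(N_3-c)^2\,dA .$$

By (\ref{eq:laurent}), the integral of $\omega$ over the circle $|z|=r$ about $p$ is a Laurent series in $r^2$ with finitely many negative powers. The terms $x_j*dx_j$ do not contribute to its constant term, since $F_j\,dF_j$ has no residue. The constant term is therefore
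$$-c\,\pi\Real\big(i\Res_p(F_1\,dF_2-F_2\,dF_1)\big)=-c\,\langle\Real R_p,e_3\rangle .$$
Stokes' theorem now gives, for suitable real numbers $\kappa_n$ and small $r$,
$$\int_{M_r}(N_3-c)^2\,dA=c\,\langle\mathcal R,e_3\rangle+\sum_{n\neq0}\kappa_n\,r^{2n}.$$
The left hand side has a finite limit as $r\to0$. Thus $\kappa_n=0$ for $n<0$, and (\ref{eq:main}) follows.
\end{proof}

By a {\em smooth family} of admissible surfaces we mean conformal structures $J_t$ and admissible data $(g_t,\eta_t)$ on a fixed compact surface, depending smoothly on $t$. We require that $E$ and the degrees $k(p)$ be fixed, and that each $p\in E$ have a coordinate $z$ which is holomorphic for all $J_t$. We normalize $X_t$ to vanish at a fixed point of $M$. A dot denotes the derivative in $t$.

\begin{lemma}\label{lem:variation}
For a smooth family of admissible surfaces, put $a_p(t)=N_t(p)$. Then
$$\sum_{p\in E}\langle a_p\times\dot a_p,\ \Imag R_p\rangle=0 .$$
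\end{lemma}

\begin{proof}
We compute at $t=0$. Fix a small $r$, and let $\mathcal E(t)$ be the Dirichlet energy of $X_t$ on $(M_r,J_t)$. As $X_t$ is harmonic,
$$\mathcal E(t)=\frac12\int_{\partial M_r}\langle X_t,*dX_t\rangle .$$
Here $*$ does not depend on $t$ near $\partial M_r$.

The energy of $X_0$ for any conformal structure is at least its area, with equality for $J_0$. Hence the variation of $J_t$ does not contribute to $\dot{\mathcal E}(0)$, and
$$\dot{\mathcal E}(0)=\int_{\partial M_r}\langle\dot X,*dX\rangle .$$
Comparing the two formulas, we obtain
$$\int_{\partial M_r}\langle\dot X,*dX\rangle-\langle X,*d\dot X\rangle=0 .$$
Near each $p\in E$, write $X_t=\Real F_t$ with $F_t$ smooth in $t$, and apply (\ref{eq:laurent}). The terms in $r^{2n}$ cancel, and we are left with
\begin{equation}\label{eq:res}
\sum_{p\in E}\Real\Res_p\langle\dot F,dF\rangle=0 .
\end{equation}

Fix $p$, and put $\xi=a_p\times\dot a_p$, so that $\dot a_p=\xi\times a_p$. Choose rotations $O_t$, smooth in $t$, such that $O_t(-e_3)=a_p(t)$ and $\dot O\,O^{-1}w=\xi\times w$ at $t=0$. The map $\widetilde F_t=O_t^{-1}F_t$ has the form (\ref{eq:F}) for all $t$, with
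$$P_t=O(z^{1-k}),\qquad H_t=O(z),\qquad Q_t=O(z^{k+1}).$$
Since $\langle v,v\rangle=0$ and $\langle v,\overline v\rangle=1/2$,
$$\big\langle\dot{\widetilde F},d\widetilde F\big\rangle=\dot H\,dH-\tfrac12\big(\dot P\,dQ+\dot Q\,dP\big)+\big\langle\dot b,d\widetilde F\big\rangle ,$$
and this form has no residue. As $\dot F=\xi\times F+O\dot{\widetilde F}$, we deduce that
$$\Real\Res_p\langle\dot F,dF\rangle=\Real\big\langle\xi,\Res_p(F\times dF)\big\rangle=\frac1\pi\langle\xi,\Imag R_p\rangle .$$
The lemma follows from (\ref{eq:res}).
\end{proof}

We can now prove our main result. It applies to any number of limit normals lying on a circle.

\begin{theorem}\label{th:main}
Let $u_1,\dots,u_m$ be distinct unit vectors orthogonal to $e_3$, and for $-1<c<1$ put
$$a_j(c)=\sqrt{1-c^2}\,u_j+c\,e_3 .$$
Let $X$ be an admissible surface with $N(E)\subset\{a_1(c),\dots,a_m(c)\}$. Then:
\begin{enumerate}
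\item $c\neq0$, and the flux vectors of $X$ span at least a plane.
\item There are two ends which are not very flat and have different limit normals.
\item The number $c$ belongs to a countable set which depends only on $u_1,\dots,u_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:integral} gives
\begin{equation}\label{eq:nonzero}
c\,\langle\mathcal R,e_3\rangle>0 .
\end{equation}
Together with (\ref{eq:flux}), this proves {\em 1}.

If {\em 2} fails, there is a unit vector $a$ such that $R_p=0$ whenever $N(p)\neq a$. Lemma \ref{lem:end} then gives $\mathcal R\times a=-i\mathcal R$. As $\mathcal R$ is real, it vanishes, which contradicts (\ref{eq:nonzero}).

To prove {\em 3}, we first show that $c$ is constant along any smooth family in which $a_p(t)=a_{j(p)}(c(t))$ for all $p\in E$. In such a family,
$$\dot a_p=\frac{\dot c}{1-c^2}\,(e_3-c\,a_p),\qquad a_p\times\dot a_p=\frac{\dot c}{1-c^2}\;a_p\times e_3 .$$
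By Lemma \ref{lem:end}, $(\Imag R_p)\times a_p=-\Real R_p$. Hence
$$\langle a_p\times e_3,\Imag R_p\rangle=\langle e_3,(\Imag R_p)\times a_p\rangle=-\langle e_3,\Real R_p\rangle .$$
So Lemma \ref{lem:variation} reads $\dot c\,\langle\mathcal R,e_3\rangle=0$, and (\ref{eq:nonzero}) gives $\dot c=0$.

It remains to arrange all the surfaces in countably many connected families. Regard $u_j$ as a complex number $\zeta_j$ of modulus one, and write
$$g=\lambda G,\qquad \lambda=\sqrt{\frac{1+c}{1-c}} .$$
Then $G(E)\subset\{\zeta_1,\dots,\zeta_m\}$. Let $D=G^*(\zeta_1+\dots+\zeta_m)$, and enlarge $E$ to the support of $D$. The surface stays admissible. Given $G$ and $\lambda$, the admissible data with this set $E$ are the forms $\eta\not\equiv0$ such that:
\begin{enumerate}
\item[(a)] $\eta\in H^0(\overline M,K(D))$, where $K$ is the canonical bundle;
\item[(b)] $\eta$ vanishes on the divisor $2G^*(\infty)$;
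\item[(c)] $\Phi$ has no real periods.
\end{enumerate}

Surround the branch values of $G$ other than the $\zeta_j$ by discs with disjoint closures which contain no $\zeta_j$. Moving each branch value in its disc, with the monodromy fixed, gives a holomorphic family of coverings $(\overline M,G)$ over a polydisc $\Delta$. The discs can be taken from a fixed countable basis, and there are countably many monodromies. So countably many of these families contain every covering, of every degree. In each family the part of the covering which lies over a neighborhood of the $\zeta_j$ does not change. Hence the family has a smooth trivialization in which $E$, the degrees $k(p)$ and coordinates about $E$ are fixed.

By the Riemann--Roch theorem, the spaces in (a) have constant dimension $\gamma+\deg D-1$. They therefore form a holomorphic vector bundle $\mathcal V$ over $\Delta$. Condition (b) is complex analytic on $\mathcal V$, and (c) is real analytic in $(\eta,\lambda)$. Thus the admissible data form a real analytic subset of $(\mathcal V-\{\mbox{zero section}\})\times(0,\infty)$.

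By Theorem \ref{th:strata}, this set is a countable union of connected submanifolds. A smooth path in one of them is a smooth family of the kind considered above, so $c$ is constant on each of them. Consequently $c$ takes only countably many values.
\end{proof}

\begin{proof}[Proof of the Theorem in the introduction]
The surface is admissible, and properness says that $N(E)\subset\{a_1,a_2,a_3\}$. After a rotation, the circle through the three points is horizontal, so that $a_j=a_j(c)$ for suitable $u_1,u_2,u_3$ and $c$. The first two assertions follow from Theorem \ref{th:main}.

Let $\mathcal T$ be the set of triples of distinct points which contain $N(E)$ for some admissible surface. If we also let the $\zeta_j$ and the axis of the circle vary in the construction above, we see that $\mathcal T$ is a countable union of continuous images of analytic sets. So it is $\sigma$-compact, and hence measurable. The axis $e$, the vectors $u_j\perp e$ and the height $c$ parametrize the triples locally. For fixed $e$ and $u_j$, only countably many values of $c$ give a triple in $\mathcal T$. By Fubini's theorem, $\mathcal T$ has measure zero.
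\end{proof}

Finally, we show where the method stops. The hypothesis $k>\mu$ cannot be relaxed to $k\geq\mu$ in Theorem \ref{th:main}, because of the catenoid. Moreover, the countable set in that theorem can be nonempty, even when the Gauss map omits the three limit normals.

To see this, take the hexagonal torus on which $\wp'^2=4(\wp^3-1)$, and let $A$ be its area. In the manner of Chen and Gackstatter \cite{cg}, put
$$g=\lambda\wp,\qquad\eta=\frac{i\,\wp\,dz}{\wp'^2},\qquad\lambda^2=\frac{\pi}{2A}.$$
Using $\wp''=6\wp^2$, one checks that
$$\frac{\wp\,dz}{\wp'^2}=\frac{\wp\,dz}{12}-\frac16\,d\Big(\frac{\wp^2}{\wp'}\Big),\qquad
\frac{\wp^2dz}{\wp'^2}=-\frac16\,d\Big(\frac1{\wp'}\Big),\qquad
\frac{\wp^3dz}{\wp'^2}=\frac{dz}{6}-\frac16\,d\Big(\frac{\wp}{\wp'}\Big).$$
By the hexagonal symmetry and Legendre's relation, the period of $\wp\,dz$ along a lattice vector $w$ is $-\pi\overline w/A$. So $g\eta$ is exact, and the periods of $\eta$ and $g^2\eta$ along $w$ are
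$$-\frac{i\pi\overline w}{12A}\qquad\mbox{and}\qquad\frac{i\pi w}{12A}.$$
These are conjugate, so $\Phi$ has no real periods.

The resulting surface has three planar ends, at the half periods, each with $\mu=1$ and $k=2$. Its Gauss map is a proper map onto the complement of the three points $g^3=\lambda^3$. It does not answer Osserman's question, since it has two branch points, at the zeroes of $\wp$. It shows that any argument which removes the exceptional triples must use the absence of branch points, which ours does not.

\begin{thebibliography}{99}
\bibitem{bers} L. Bers, {\em Inequalities for finitely generated Kleinian groups}, J. Analyse Math. 18 (1967), 23--41.
\bibitem{cg} C. C. Chen and F. Gackstatter, {\em Elliptische und hyperelliptische Funktionen und vollst\"andige Minimalfl\"achen vom Enneperschen Typ}, Math. Ann. 259 (1982), 359--369.
\bibitem{fang} Y. Fang, {\em On the Gauss map of complete minimal surfaces with finite total curvature}, Indiana Univ. Math. J. 42 (1993), 1389--1411.
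\bibitem{fujimoto} H. Fujimoto, {\em On the number of exceptional values of the Gauss maps of minimal surfaces}, J. Math. Soc. Japan 40 (1988), 235--247.
\bibitem{jm} L. P. Jorge and F. Mercuri, {\em The Gauss map of a complete minimal surface with finite total curvature}, arXiv:1607.07492.
\bibitem{kkm} Y. Kawakami, R. Kobayashi and R. Miyaoka, {\em The Gauss map of pseudo-algebraic minimal surfaces}, Forum Math. 20 (2008), 1055--1069.
\bibitem{kw} Y. Kawakami and M. Watanabe, {\em The Gauss images of complete minimal surfaces of genus zero of finite total curvature}, arXiv:2309.06846.
\bibitem{loj} S. {\L}ojasiewicz, {\em Ensembles semi-analytiques}, I.H.E.S., 1965.
\bibitem{lm} F. J. L\'opez and F. Mart\'{\i}n, {\em A note on the Gauss map of complete nonorientable minimal surfaces}, Pacific J. Math. 194 (2000), 129--136.
\bibitem{mat} J. Matsumoto, {\em Complete minimal surfaces of finite total curvature on punctured spheres with totally ramified value number greater than $2$}, arXiv:2602.07551.
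\bibitem{ms} R. Miyaoka and K. Sato, {\em On complete minimal surfaces whose Gauss map misses two directions}, Arch. Math. 63 (1994), 565--576.
\bibitem{mr} S. Montiel and A. Ros, {\em Schr\"odinger operators associated to a holomorphic map}, Lecture Notes in Math. 1481, Springer, 1991, 147--174.
\bibitem{oss1} R. Osserman, {\em Global properties of minimal surfaces in $E^3$ and $E^n$}, Ann. of Math. 80 (1964), 340--364.
\bibitem{oss} R. Osserman, {\em A survey of minimal surfaces}, second edition, Dover, 1986.
\bibitem{pr} J. P\'erez and A. Ros, {\em The space of properly embedded minimal surfaces with finite total curvature}, Indiana Univ. Math. J. 45 (1996), 177--204.
\bibitem{wx} A. Weitsman and F. Xavier, {\em Some function theoretic properties of the Gauss map for hyperbolic complete minimal surfaces}, Michigan Math. J. 34 (1987), 275--283.
\end{thebibliography}

\end{document}
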